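\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\NB}{\mathcal{N}}

\begin{document}

\title[The last cycle of random walk]
{The last cycle of random walk on an infinite Ramanujan graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G50; secondary 05C81}
\keywords{Ramanujan graphs, spectral radius, cogrowth, nonbacktracking cycles}

\begin{abstract}
Lyons and Peres proved that on an infinite Ramanujan graph, the times at which
simple random walk is traversing a nontrivial cycle have density 0 a.s. We give
a short, self-contained proof of a stronger statement: a.s.\ there are only
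finitely many such times, because the walk eventually moves in a forest. The
proof combines one counting inequality with the Borel--Cantelli lemma, and it
treats loops, short cycles and long cycles alike. It also shows that for each
$L$, the walk a.s.\ makes only finitely many visits to nontrivial cycles of
length at most $L$.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

A \emph{backtrack} in a path is a step along an edge followed at once by a step
along its reversal. A \emph{cycle}, that is, a path that ends where it starts,
is \emph{trivial} if repeated erasure of backtracks reduces it to the empty
path, and \emph{nontrivial} otherwise. In a tree, all cycles are trivial. Our
subject is how many nontrivial cycles a random walk can traverse on a regular
graph that has the same spectral radius as a tree.

Let $G$ be an infinite connected $d$-regular multigraph, and let $p_n(x,y)$
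denote the $n$-step transition probabilities of simple random walk on $G$. The
\emph{spectral radius} $\rho(G) := \limsup_{n\to\infty} p_n(x,x)^{1/n}$ is the
same for all vertices $x$. Its least possible value is $2\sqrt{d-1}/d$, that of
the $d$-regular tree, and $G$ is called \emph{Ramanujan} when this value is
attained. \citet{Kesten} showed that an infinite Ramanujan Cayley graph is a
tree, and \citet{AGV} showed the same for unimodular random rooted graphs.
Without any homogeneity, a Ramanujan graph may have cycles, but \citet{LP}
proved that random walk spends little time traversing them.

To be precise, write $X = \langle X_n;\ n\ge1\rangle$ for the sequence of
oriented edges crossed by simple random walk from a fixed vertex $o$. A time
$n$ is a \emph{nontrivial cycle time} if it belongs to an interval $[s,t]$, of
any length, for which $(X_s,\ldots,X_t)$ is a nontrivial cycle.

\begin{theorem}[Lyons and Peres]\label{t.main}
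On every infinite Ramanujan graph of degree $d\ge3$,
\[
\lim_{n\to\infty}\frac1n
\bigl|\{k\le n;\ k \text{ is a nontrivial cycle time of } X\}\bigr| = 0
\qquad\text{a.s.}
\]
\end{theorem}

We give a simple proof by showing that the set of times in question is finite.

\begin{theorem}\label{t.forest}
On every infinite Ramanujan graph of degree $d\ge3$, there is a.s.\ some
$N<\infty$ such that the edges $X_n$ with $n>N$ form a forest. Moreover, $X$
a.s.\ has only finitely many nontrivial cycle times.
\end{theorem}

Let $S_L$ be the set of vertices that lie on a nontrivial cycle of length at
most $L$, and let $q_n$ be the probability that the walk is in $S_L$ at time
$n$. Theorem 1.2 of \citet{LP}, which answers a question of \citet{AGV}, says
that $q_n\to0$. A few more lines give an almost sure version.

\begin{theorem}\label{t.short}
On every infinite Ramanujan graph of degree $d\ge3$ and for every $L\ge1$,
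simple random walk is a.s.\ in $S_L$ at only finitely many times. In
particular, $q_n\to0$.
\end{theorem}

Here is the argument in outline. Put $b:=d-1$. Whenever the walk arrives at an
old vertex by a new edge, it determines a new nonbacktracking cycle $w$ at its
starting point. For this to happen, the lift of the walk to the universal cover
must get halfway along $w$ or along its reversal, which has probability at most
$2b^{-|w|/2}$. We would therefore like $\sum_w b^{-|w|/2}$ to converge. The
Ramanujan property falls just short of this: it says that $\sum_w z^{|w|}$
converges for $z<b^{-1/2}$. However, the sum over those $w$ that avoid one
fixed cycle does converge at $z=b^{-1/2}$. That suffices, since a transient
walk eventually avoids any fixed cycle.

The proof of \citet{LP} goes differently. They transfer a positive density of
cycle times from simple random walk to nonbacktracking random walk, using large
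deviations and separate arguments for loops, short cycles and long cycles. They
then perform surgery on nonbacktracking paths to show that the \emph{cogrowth},
the exponential growth rate of the number of nonbacktracking cycles at a
vertex, exceeds $\sqrt b$. We keep their idea of working with cogrowth, but
need neither the transfer nor the surgery. We do not reprove their transfer
theorem for nonregular graphs or their exponential estimates (their
Theorems 1.4 and 4.2). \citet{Fraczyk} used stationary random graphs to give a
shorter proof of the weaker statement that $q_n\to0$ in the Ces\`aro sense.

Both of our ingredients have precedents. The closest is Theorem 4.2 of
\citet{GKN}, where a Borel--Cantelli argument with the same halving of lengths
shows that a subgroup of a free group acts completely dissipatively on the
boundary if its Schreier graph has cogrowth \emph{strictly} less than
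$\sqrt b$; see \citet{CGYZ} for a generalization. This gives $q_n\to0$ for such
graphs, but, as \citet{AGV} point out, leaves out the Ramanujan graphs of
cogrowth exactly $\sqrt b$. Divergence of the Poincar\'e series at half the
ambient exponent, which corresponds to $\sum_w b^{-|w|/2}=\infty$, is also
central to the work of \citet{GL19,GL23} on invariant and stationary random
subgroups. Our way of reaching the critical case, in Lemma~\ref{l.avoid}, is to
concatenate cycles with a fixed separator. This is a standard device for
proving strict inequalities between growth rates; see \citet{DPPS}, and compare
the supermultiplicativity behind Proposition 1.5 of \citet{LP}. What we add is
to apply these two ideas to the cycles closed by the walk itself after its last
exit from a finite set. As far as we know, Theorem~\ref{t.forest} is new.

Section~\ref{s.count} contains the counting inequality, and
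Section~\ref{s.proof} proves Theorems~\ref{t.main} and~\ref{t.forest}.
Theorem~\ref{t.short} is deduced in Section~\ref{s.short}.

From now on, $G$ is an infinite Ramanujan graph of degree $d=b+1\ge3$. Multiple
edges and loops are allowed. The reversal of an oriented edge $e$ is $-e$. As
in \citet{LP}, a loop satisfies $-e=e$ and contributes 1 to the degree. A path
\emph{uses} an edge if it crosses it in either direction. We write $|w|$ for
the length of a path $w$, $\overline w$ for its reversal, and $v.w$ for
concatenation. A path is \emph{nonbacktracking} if it contains no backtrack;
for a cycle, this imposes no relation between the last edge and the first.
Loops and pairs of parallel edges count as simple cycles, and a \emph{forest}
is a subgraph with no simple cycle. The vertex occupied by the walk at time
$n\ge0$ is $V_n$, so that $X_n$ leads from $V_{n-1}$ to $V_n$. We write
$\Prob_x$ for the law of the walk with $V_0=x$.

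\section{Counting cycles}\label{s.count}

Fix a vertex $x$. Let $T$ be the set of finite nonbacktracking paths that start
at $x$, and join two of them when one extends the other by a single edge. Then
$T$ is a $d$-regular tree, the universal cover of $G$, rooted at the empty
path. Let $\NB_x\subseteq T$ be the set of nonbacktracking cycles at $x$.

For the walk started at $x$, let $Y_n\in T$ be what remains of
$(X_1,\ldots,X_n)$ after all backtracks are erased. Thus, $Y_0$ is empty, and
$Y_n$ is obtained from $Y_{n-1}$ by deleting the last edge if that edge is
$-X_n$, and by appending $X_n$ otherwise. The path $Y_n$ ends at $V_n$ and uses
only edges among $X_1,\ldots,X_n$. The process $Y$ is simple random walk on
$T$. Its distance to a given $u\in T$, while positive, increases with
probability $b/d$ and decreases with probability $1/d$. Hence, by gambler's
ruin,
\begin{equation}\label{e.hit}
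\Prob_x[Y \text{ visits } u] = b^{-|u|}.
\end{equation}

Our first lemma is the easy direction of the cogrowth criterion of
\citet{Grigorchuk} and \citet{Northshield}. We include a proof for
completeness.

\begin{lemma}\label{l.cogrowth}
If $0<z<b^{-1/2}$, then $\sum_{w\in\NB_x} z^{|w|}<\infty$.
\end{lemma}

\begin{proof}
Put $\lambda:=(z^{-1}+bz)/d>2\sqrt b/d=\rho(G)$. Let $\tau_u$ be the time of
the first visit of $Y$ to $u$. By symmetry and the strong Markov property,
there is some $f\in(0,\infty]$ such that
$\Exp_x[\lambda^{-\tau_u};\,\tau_u<\infty]=f^{|u|}$ for all $u\in T$.
Conditioning on the first step gives $d\lambda f=1+bf^2$. Thus, $f$ is one of
$z$, $1/(bz)$ and $\infty$, and in each case $f\ge z$. Since $V_n=x$ iff
$Y_n\in\NB_x$, we obtain
\[
\sum_{w\in\NB_x} z^{|w|}
\le \sum_{w\in\NB_x}\sum_{n\ge0}\lambda^{-n}\,\Prob_x[Y_n=w]
= \sum_{n\ge0}\lambda^{-n}p_n(x,x)<\infty. \qedhere
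\]
\end{proof}

Forbidding the edges of one cycle allows us to take $z=b^{-1/2}$.

\begin{lemma}\label{l.avoid}
Let $c\in\NB_x$ be nonempty, and let $W$ be the set of nonempty $w\in\NB_x$
that use no edge of $c$. Then
\[
\sum_{w\in W} b^{-|w|/2}\le b^{|c|/2}.
\]
\end{lemma}

\begin{proof}
Given $k\ge1$ and $w_1,\ldots,w_k\in W$, consider the cycle
\[
c.w_1.c.w_2.\,\cdots\,.c.w_k .
\]
It is nonbacktracking, because two different unoriented edges meet at each
junction. It also determines $(w_1,\ldots,w_k)$, since these are its maximal
segments that use no edge of $c$. Therefore, for $0<z<b^{-1/2}$,
\[
\sum_{k\ge1}\Bigl(\sum_{w\in W} z^{|c|+|w|}\Bigr)^{k}
\le \sum_{w\in\NB_x} z^{|w|}<\infty
\]
by Lemma~\ref{l.cogrowth}. This forces $\sum_{w\in W} z^{|c|+|w|}<1$. Now let
$z\uparrow b^{-1/2}$.
\end{proof}

\section{Proofs of Theorems \ref{t.main} and \ref{t.forest}}\label{s.proof}

Call $t\ge1$ a \emph{closing time} of a path if its $t$th step uses a new edge
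and arrives at an old vertex. For the path $X$, this means that
$X_t\notin\{\pm X_1,\ldots,\pm X_{t-1}\}$ and $V_t\in\{V_0,\ldots,V_{t-1}\}$.

\begin{lemma}\label{l.closing}
Let $c\in\NB_x$ be nonempty. Then $\Prob_x$-a.s., either $X$ uses an edge of
$c$ or $X$ has only finitely many closing times.
\end{lemma}

\begin{proof}
Let $W$ be as in Lemma~\ref{l.avoid}. For $w\in W$, let $A_w$ be the event that
$Y$ visits the initial segment of length $\lceil |w|/2\rceil$ of $w$ or that of
$\overline w$. These two segments are vertices of $T$, so \eqref{e.hit} gives
$\Prob_x(A_w)\le 2b^{-|w|/2}$. By Lemma~\ref{l.avoid} and the Borel--Cantelli
lemma, a.s.\ only finitely many of the events $A_w$ occur.

Suppose that $X$ uses no edge of $c$. For each closing time $t$, choose $s<t$
with $V_s=V_t$, and form the cycle
\[
w_t := Y_t.\overline{Y_s}.
\]
Because the edge $X_t$ is new, $Y_t$ ends with $X_t$, while $Y_s$ does not use
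it. Hence, $w_t$ is nonempty and nonbacktracking, and so $w_t\in W$. The cycles
$w_t$ are distinct, since $w_t$ uses $X_t$ and $w_{t'}$ does not when $t'<t$.

Now $Y_t$ is an initial segment of $w_t$, and $Y_s$ is an initial segment of
$\overline{w_t}$. Their lengths add up to $|w_t|$, so one of them has length at
least $\lceil |w_t|/2\rceil$. A walk from the root of $T$ cannot reach a vertex
without visiting all initial segments of that vertex. Therefore, $A_{w_t}$
occurs. It follows that the number of closing times is at most the number of
events $A_w$ that occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.forest}]
We may assume that $G$ is not a tree. Since $\rho(G)=2\sqrt{d-1}/d<1$, the walk
is transient: a.s.\ it visits each vertex only finitely often.

Choose a finite connected subgraph $K$ that contains $o$ and a simple cycle. At
each vertex of $K$, there is a nonempty nonbacktracking cycle that lies in $K$:
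take a shortest path in $K$ to the simple cycle, go around once, and come back.
Apply Lemma~\ref{l.closing} and the Markov property at each deterministic time
$m\ge0$. We find that a.s., simultaneously for all $m$ with $V_m\in K$, the
path
\[
X^{(m)}:=(X_{m+1},X_{m+2},\ldots)
\]
either uses an edge of $K$ or, regarded as a path in its own right, has only
finitely many closing times. Now let $m$ be the last time that $V_m\in K$. Then
$X^{(m)}$ uses no edge of $K$, so there is some $r$ such that $X^{(m)}$ has no
closing time larger than $r$.

Let $F$ be the set of edges that $X^{(m)}$ uses, but not in its first $r$
steps. We claim that $F$ is a forest. If $F$ contained a simple cycle, consider
the edge of that cycle whose first use by $X^{(m)}$ comes last. Its endpoints
have already been visited by $X^{(m)}$ when it is first used; this is so for a
loop as well. That step is therefore a closing time larger than $r$, a
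contradiction. The at most $r$ edges of $X^{(m)}$ outside $F$ are each used
only finitely often. Hence, there is some $N$ such that $X_n$ lies in $F$ for
all $n>N$, which proves the first assertion.

Every cycle in a forest is trivial. Thus, if $(X_s,\ldots,X_t)$ is a nontrivial
cycle, then $s\le N$, whence $V_t=V_{s-1}\in\{V_0,\ldots,V_N\}$. By transience,
there is a last time $N'$ at which the walk is in this finite set. Then
$t\le N'$, so no nontrivial cycle time exceeds $N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Theorem~\ref{t.forest}, the set of nontrivial cycle times is a.s.\ finite,
so its density is 0.
\end{proof}

\section{Visits to short cycles}\label{s.short}

A walk that stands on a short nontrivial cycle has a chance, bounded away
from~0, of traversing it at once. This is all that is needed for
Theorem~\ref{t.short}.

\begin{proof}[Proof of Theorem~\ref{t.short}]
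Let $B_n$ be the event that $(X_s,\ldots,X_t)$ is a nontrivial cycle for some
$t\ge s>n$. These events decrease, and $\Prob_o(B_n)\to0$ by
Theorem~\ref{t.forest}. A cyclic shift of a nontrivial cycle is nontrivial, so
each vertex of $S_L$ is the starting point of a nontrivial cycle of length at
most $L$. From that vertex, the walk follows this cycle with probability at
least $d^{-L}$. The strong Markov property at the first time $k\ge n$ with
$V_k\in S_L$ now gives
\[
q_n\le \Prob_o[V_k\in S_L \text{ for some } k\ge n]
\le d^{L}\,\Prob_o(B_n)\to0 .
\]
This proves both assertions.
\end{proof}

\begin{remark}
If $G$ were transitive and not a tree, then $S_L$ would contain every vertex
for some $L$, contrary to Theorem~\ref{t.short}. This recovers the theorem of
Kesten quoted in Section~\ref{s.intro}.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Ab\'ert, Glasner and Vir\'ag(2016)]{AGV}
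\textsc{Ab\'ert, M., Glasner, Y.} and \textsc{Vir\'ag, B.} (2016).
The measurable Kesten theorem.
\emph{Ann. Probab.} \textbf{44} 1601--1646.

\bibitem[Choi et al.(2024)]{CGYZ}
\textsc{Choi, I., Gekhtman, I., Yang, W.} and \textsc{Zheng, T.} (2024).
Confined subgroups in groups with contracting elements.
Available at arXiv:2405.09070.

\bibitem[Dal'Bo et al.(2011)]{DPPS}
\textsc{Dal'Bo, F., Peign\'e, M., Picaud, J.-C.} and \textsc{Sambusetti, A.}
(2011). On the growth of quotients of Kleinian groups.
\emph{Ergodic Theory Dynam. Systems} \textbf{31} 835--851.

\bibitem[Fraczyk(2020)]{Fraczyk}
\textsc{Fraczyk, M.} (2020).
Kesten's theorem for uniformly recurrent subgroups.
\emph{Ergodic Theory Dynam. Systems} \textbf{40} 2778--2787.

\bibitem[Gekhtman and Levit(2019)]{GL19}
\textsc{Gekhtman, I.} and \textsc{Levit, A.} (2019).
Critical exponents of invariant random subgroups in negative curvature.
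\emph{Geom. Funct. Anal.} \textbf{29} 411--439.

\bibitem[Gekhtman and Levit(2023)]{GL23}
\textsc{Gekhtman, I.} and \textsc{Levit, A.} (2023).
Stationary random subgroups in negative curvature.
Available at arXiv:2303.04237.

\bibitem[Grigorchuk(1980)]{Grigorchuk}
\textsc{Grigorchuk, R. I.} (1980).
Symmetrical random walks on discrete groups.
In \emph{Multicomponent Random Systems. Adv. Probab. Related Topics}
\textbf{6} 285--325. Dekker, New York.

\bibitem[Grigorchuk, Kaimanovich and Nagnibeda(2012)]{GKN}
\textsc{Grigorchuk, R., Kaimanovich, V. A.} and \textsc{Nagnibeda, T.} (2012).
Ergodic properties of boundary actions and the Nielsen--Schreier theory.
\emph{Adv. Math.} \textbf{230} 1340--1380.

\bibitem[Kesten(1959)]{Kesten}
\textsc{Kesten, H.} (1959).
Symmetric random walks on groups.
\emph{Trans. Amer. Math. Soc.} \textbf{92} 336--354.

\bibitem[Lyons and Peres(2015)]{LP}
\textsc{Lyons, R.} and \textsc{Peres, Y.} (2015).
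Cycle density in infinite Ramanujan graphs.
\emph{Ann. Probab.} \textbf{43} 3337--3358.

\bibitem[Northshield(1992)]{Northshield}
\textsc{Northshield, S.} (1992).
Cogrowth of regular graphs.
\emph{Proc. Amer. Math. Soc.} \textbf{116} 203--205.

\end{thebibliography}

\end{document}
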